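# A short proof of the vanishing viscosity limit for compressible MHD with a transverse magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cui, Li and Xie obtained uniform conormal estimates and the inviscid limit in $L^\infty$ for viscous, resistive, compressible MHD in a half plane, with a no-slip wall and a transverse magnetic field. We give a short, self-contained proof. It rests on two linear estimates and the energy identity for symmetric systems. It needs $m\ge4$ derivatives instead of $m\ge 9$, bounds the normal derivatives at every time, and gives a rate of convergence. We also show that one term of the original estimate must be assumed bounded initially, and we prove that this bound then propagates.

## 1. The result

On $\Omega=\mathbb R\times(0,\infty)$ consider
$$
\begin{aligned}
&\partial_t\rho+\operatorname{div}(\rho v)=0,\\
&\rho(\partial_tv+v\cdot\nabla v)+\nabla p-(\nabla\times B)\times B=\varepsilon\mu\Delta v+\varepsilon(\mu+\lambda)\nabla\operatorname{div}v,\\
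&\partial_tB-\nabla\times(v\times B)=\varepsilon\kappa\Delta B,\qquad \operatorname{div}B=0,
\end{aligned}\tag{1.1}
$$
where $p=\rho^\gamma$, $\gamma\ge1$, and $\mu,\ \mu+\lambda,\ \kappa>0$. Put $b=B-(0,1)$ and $u=(v,b)$. On the wall $y=0$ we impose
$$v=0,\qquad \partial_yb_1=0,\qquad b_2=0.\tag{1.2}$$

Let $\|\cdot\|$ be the norm of $L^2(\Omega)$ and let $\phi=y/(1+y)$. At each fixed time set
$$
\|f\|_k^2=\sum_{|\alpha|\le k}\|\partial_t^{\alpha_0}\partial_x^{\alpha_1}(\phi\partial_y)^{\alpha_2}f\|^2,\qquad \|f\|_*=\|f\|_m+\|\partial_yf\|_{m-1}.
$$
These norms include time derivatives, also at $t=0$. The class $\Lambda^m(T)$ is defined by $\int_0^T\|(\rho-1,u)\|_*^2\,dt<\infty$.

As in [1], the estimates are a priori estimates for a given classical solution at fixed $\varepsilon$. *Classical* means that $\inf\rho>0$ and that the differentiations below are legitimate. It suffices that, for $j\le3$, the conormal derivatives of $\partial_y^j(\rho-1,u)$ of order at most $m+2-j$ are continuous in time with values in $L^2$. No bound on them is assumed.

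### Previous work

The best known result is [1, Theorem 1.1], due to Cui, Li and Xie. It assumes $m\ge9$ and
$$\|(p-1,u)(0)\|_m^2+\|\partial_y(p,u)(0)\|_{m-1}^2\le\sigma\tag{1.3}$$
with $\sigma$ small. Up to weights comparable to $1$, it asserts that on an interval $[0,T]$ independent of $\varepsilon$,
$$
\begin{aligned}
&\sup_{[0,t]}\|(p-1,u)\|_m^2+\int_0^t\Big(\|\partial_y(p,v,b_1)\|_{m-1}^2+\|\partial_y^2v_2\|_{m-2}^2+\varepsilon\|\nabla u\|_m^2+\varepsilon^2\|\partial_y^2(v,b_1)\|_{m-1}^2\Big)\\
&\qquad+\varepsilon\|\partial_yp(t)\|_{m-1}^2+\varepsilon\|\partial_y^2p(t)\|_{m-2}^2\le C\sigma .
\end{aligned}\tag{1.4}
$$
It also asserts that the solutions converge uniformly to a unique solution in $\Lambda^m(T)$ of the ideal system, which is (1.1) with $\varepsilon=0$.

The proof in [1] estimates the nonlinear terms one at a time. It refers to the non-resistive case [2] for many of them, and to a compactness argument of Masmoudi–Rousset type (see [6]) for the limit. Related results treat viscoelastic fluids [3, 4] and vanishing vertical resistivity at fixed viscosity [5]. I know of no other proof of the theorem of [1].

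### Statement

**Theorem.** *Let $m\ge4$ and $T>0$. There are $\sigma_0,C>0$, depending only on $m,T,\gamma,\mu,\lambda,\kappa$, with the following properties. Let $0<\varepsilon\le1$ and $\sigma\le\sigma_0$. Consider a classical solution of (1.1)–(1.2) on $[0,T']$, $T'\le T$, that satisfies (1.3).*

**(i)** *At every time $t\le T'$,*
$$
\|(\rho-1,p-1,u)\|_*^2+\|\partial_y^2v_2\|_{m-2}^2+\varepsilon\|\nabla^2u\|_{m-2}^2+\varepsilon^2\|\nabla^2u\|_{m-1}^2+\varepsilon\int_0^t\|\nabla u\|_m^2\le C\sigma .
$$

**(ii)** *At every time $t\le T'$,*
$$\varepsilon\|\partial_y^2p(t)\|_{m-2}^2\le C\big(\sigma+\varepsilon\|\partial_y^2p(0)\|_{m-2}^2\big).$$

**(iii)** *Let $(\rho^\varepsilon,u^\varepsilon)$ be such solutions on $[0,T]$ whose initial values converge uniformly as $\varepsilon\to0$. Let $d_\varepsilon$ be the $L^\infty$ distance of the initial values from their limit. Then the ideal system has exactly one solution $(\rho^0,u^0)$ in $\Lambda^m(T)$ with the limiting initial value and with $v^0=0$ on the wall. It is Lipschitz, and*
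$$\|(\rho^\varepsilon,u^\varepsilon)-(\rho^0,u^0)\|_{L^\infty([0,T]\times\Omega)}\le C\big(d_\varepsilon^{1/2}+\varepsilon^{1/4}\big).$$

Part (i) bounds every term of (1.4) except the last, which is covered by (ii). Thus each conclusion of [1, Theorem 1.1] holds on $[0,T]$ as soon as it holds at $t=0$. This proviso matters in two places, and it is necessary in both.

* Uniform convergence of the solutions requires uniform convergence of the data. This is tacit in [1].
* Hypothesis (1.3) does not bound the last term of (1.4) at $t=0$. The Appendix proves this. The initial value of that term appears on the right of [1, (5.1)] but is missing from the statement there. Parts (i) and (iii) do not need it.

### What is new

The proof is shorter for three reasons.

1. With suitably rescaled conormal derivatives, Leibniz's rule is exact and integration by parts has an arbitrarily small error. No induction on the number of derivatives is needed.
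2. The linear problems for the normal derivatives are taken at the constant state, and the nonlinear errors are handled by one product lemma. The bootstrap involves only the norm that appears in (1.3).
3. One ODE estimate, used twice, shows that the gradient of the solution is bounded up to an error of size $\sqrt\varepsilon$ in $L^2$. The standard energy identity then gives both the top-order estimate and the convergence.

Several ideas are borrowed. The cancellation in Lemma 2, and the use of the equations to trade first normal derivatives for viscous terms, come from [1]. The system in Lemma 2 is that of the classical Hartmann layer (see [8]). The damped equation (2.7) is the device of Matsumura and Nishida [7], also used in [1, 2]. No estimate from these papers is assumed.

## 2. The equations

Let $r=\log\rho$, $U=(r,u)$, $D=\partial_t+v\cdot\nabla$, $J=\partial_xb_2-\partial_yb_1$, $\nu=2\mu+\lambda$, and
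$$Lu=\big(\mu\Delta v+(\mu+\lambda)\nabla\operatorname{div}v,\ \kappa\Delta b\big).$$
Then (1.1) consists of $\operatorname{div}b=0$ and
$$
\sum_{j=0}^2A_j(U)\partial_jU:=
\begin{pmatrix}
Dr+\operatorname{div}v\\
\rho Dv_1+\gamma p\,\partial_xr+B_2J\\
\rho Dv_2+\gamma p\,\partial_yr-B_1J\\
Db_1+B_1\partial_yv_2-B_2\partial_yv_1\\
Db_2-B_1\partial_xv_2+B_2\partial_xv_1
\end{pmatrix}
=\varepsilon\begin{pmatrix}0\\Lu\end{pmatrix},\tag{2.1}
$$
where $(\partial_0,\partial_1,\partial_2)=(\partial_t,\partial_x,\partial_y)$.

**Symmetry.** Let $S=\operatorname{diag}(\gamma p,1,1,1,1)$. The matrices $SA_j$ are symmetric and $SA_0$ is positive. So $\sum_j A_j(U)\partial_jW=F$ implies
$$\sum_j\partial_j(SA_jW\cdot W)=2SF\cdot W+MW\cdot W,\qquad M=\sum_j\partial_j(SA_j).\tag{2.2}$$
The flux $SA_2W\cdot W$ vanishes on the wall if the velocity components of $W$ do.

**Transversality.** We have $A_2(0)\partial_yU=\partial_y(v_2,-b_1,\gamma r,-v_1,0)$ and $\partial_yb_2=-\partial_xb_1$. Hence, wherever $|U|$ is small,
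$$|\partial_yU|\le C\big(|\partial_tU|+|\partial_xU|+\varepsilon|\nabla^2u|\big).\tag{2.3}$$
This also holds for $\varepsilon=0$.

**Normal derivatives.** Rearranging the equations gives
$$\partial_yb_2=-\partial_xb_1,\qquad \partial_yv_2=-\partial_xv_1-Dr,\tag{2.4}$$
$$\varepsilon\mu\,\partial_y^2v_1+\partial_yb_1=g_1,\tag{2.5}$$
$$\varepsilon\kappa\,\partial_y^2b_1+\partial_yv_1=g_2,\tag{2.6}$$
$$(\varepsilon\nu D+\gamma)\,\partial_yr=g_3,\tag{2.7}$$
with
$$
\begin{aligned}
g_1&=\rho Dv_1+\gamma p\,\partial_xr+B_2\partial_xb_2-b_2\partial_yb_1-\varepsilon\partial_x\big(\mu\partial_xv_1+(\mu+\lambda)\operatorname{div}v\big),\\
g_2&=Db_1+b_1\partial_yv_2-b_2\partial_yv_1-\varepsilon\kappa\,\partial_x^2b_1,\\
g_3&=-\rho Dv_2-\gamma(p-1)\partial_yr+b_1J+\varepsilon\mu\,\partial_x(\partial_xv_2-\partial_yv_1)-\varepsilon\nu\,\partial_yv\cdot\nabla r .
\end{aligned}
$$
To get (2.7), write the viscous term of the $v_2$ equation as $\varepsilon\nu\,\partial_y\operatorname{div}v+\varepsilon\mu\,\partial_x(\partial_xv_2-\partial_yv_1)$ and substitute $\operatorname{div}v=-Dr$.

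## 3. Three lemmas

Constants in $\lesssim$ never depend on $\varepsilon\in(0,1]$. Throughout, $k\le m$.

### A convenient form of the norms

Let $\psi=\theta\phi$, with a small constant $\theta>0$, and put
$$Z^\alpha=\psi^{\alpha_2}\partial_t^{\alpha_0}\partial_x^{\alpha_1}\partial_y^{\alpha_2},\qquad \langle f,w\rangle_k=\sum_{|\alpha|\le k}\int_\Omega Z^\alpha f\cdot Z^\alpha w .$$
The operator $(\phi\partial_y)^j$ equals $\phi^j\partial_y^j$ plus a combination of the $\phi^i\partial_y^i$, $i<j$, with bounded coefficients. So $\langle f,f\rangle_k^{1/2}$ is equivalent to $\|f\|_k$, and from now on $\|f\|_k$ denotes this norm. We also write
$$\|f\|_{k,j}=\sum_{i\le j}\|\partial_y^if\|_k,\qquad |f|_k^2=\sum_{|\alpha|\le k}\int_{y=0}|Z^\alpha f|^2\,dx.$$
Only terms with $\alpha_2=0$ contribute to $|f|_k$, so $|f|_k^2\le2\|f\|_k\|\partial_yf\|_k$.

The $Z^\alpha$ obey Leibniz's rule exactly. With $e=(0,0,1)$,
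$$[\partial_y,Z^\alpha]=\alpha_2\psi'Z^{\alpha-e}\partial_y,\qquad \psi Z^\alpha\partial_y=Z^{\alpha+e}.\tag{3.1}$$
Integrate $\psi^{2\alpha_2}\partial_y(\partial^\alpha f\,\partial^\alpha w)$ by parts and use $|\psi'|\le\theta$. This gives
$$\big|\langle\partial_yf,w\rangle_k+\langle f,\partial_yw\rangle_k\big|\le|f|_k|w|_k+\eta\|f\|_k\|\partial_yw\|_k,\qquad\eta=2m\theta .\tag{3.2}$$

Suppose $u$ satisfies (1.2), and apply (3.2) to each component of $\langle Lu,u\rangle_k$. There are no boundary terms, so
$$-\langle Lu,u\rangle_k\ge\big(\min(\mu,\kappa)-C_0\eta\big)\|\nabla u\|_k^2,$$
where $C_0$ depends only on $\mu,\lambda,\kappa$. We fix $\theta$ so small that $\eta\le\frac12$ and, for some $c_0>0$,
$$-\langle Lu,u\rangle_k\ge c_0\|\nabla u\|_k^2 .\tag{3.3}$$

### Products

The one-dimensional Sobolev inequality gives
$$\|f\|_{L^\infty}\lesssim\|f\|_{1,1},\qquad\|f\|_{L^2_xL^\infty_y}\lesssim\|f\|_{0,1},\qquad\|f\|_{L^\infty_xL^2_y}\lesssim\|f\|_1 .\tag{3.4}$$
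So $\|f\|_{k,1}$ controls $\sup_y|Z^\beta f|$ in $L^\infty_x$ if $|\beta|<k$, and in $L^2_x$ if $|\beta|=k$. Put $i=0$ in the first case and $i=1$ in the second. Then for any $G$,
$$\|G\,Z^\beta f\|\lesssim\|f\|_{k,1}\|G\|_i .\tag{3.5}$$
If $f=0$ on the wall, the mean value theorem gives $|Z^\beta f|\lesssim\psi\sup_y(|Z^\beta f|+|\partial_yZ^\beta f|)$. The same argument then yields
$$\|G\,Z^\beta f\|\lesssim\|f\|_{k,2}\|\psi G\|_i .\tag{3.6}$$

**Lemma 1.** *Let $k\ge2$.*

(a) $\|fw\|_k\lesssim\|f\|_{k,1}\|w\|_k$.

(b) $\|fw\|_{k,1}\lesssim\|f\|_{k,1}\|w\|_{k,1}$ *and* $\|fw\|_*\lesssim\|f\|_*\|w\|_*$.

(c) *If $f=0$ on the wall, $|\alpha|\le k$ and $j\in\{1,2\}$, then*
$$\|f\partial_yw\|_{m-2,1}\lesssim\|f\|_{m-2,2}\|w\|_*,\qquad\|[Z^\alpha,f\partial_j]w\|\lesssim\|f\|_{k,2}\|w\|_k .$$

*Proof.* Part (a) is Leibniz's rule and (3.5). It implies the first inequality of (b), and so bounds $\|\partial_y(fw)\|_{m-1}$. In each Leibniz term of $\|fw\|_m$, one factor carries at most $m/2\le m-2$ derivatives, and (3.4) bounds it in $L^\infty$. This proves (b).

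For the first inequality of (c), apply (a) to $f\partial_yw$ and $\partial_yf\,\partial_yw$. Apply (3.6) to the Leibniz terms of $f\partial_y^2w$, noting that $\psi Z^\beta\partial_y^2w=Z^{\beta+e}\partial_yw$.

The commutator is a combination of the terms $Z^\beta f\,Z^{\alpha-\beta}\partial_jw$ with $\beta\ne0$, and of $f[Z^\alpha,\partial_j]w$. Each is bounded by (3.6) and (3.1). ∎

### Two linear estimates

**Lemma 2.** *If $\varepsilon\mu\,\partial_ya+c=f_1$ and $\varepsilon\kappa\,\partial_yc+a=f_2$, then*
$$\|(a,c)\|_k\lesssim\|(f_1,f_2)\|_k+\sqrt\varepsilon\,\min(|a|_k,|c|_k).$$

*Proof.* Let $Q=\kappa\|c\|_k^2+\kappa\|\varepsilon\mu\partial_ya\|_k^2+\mu\|a\|_k^2+\mu\|\varepsilon\kappa\partial_yc\|_k^2$. By (3.2),
$$
\kappa\|f_1\|_k^2+\mu\|f_2\|_k^2=Q+2\varepsilon\mu\kappa\big(\langle\partial_ya,c\rangle_k+\langle a,\partial_yc\rangle_k\big)\ge(1-\eta)Q-2\varepsilon\mu\kappa|a|_k|c|_k .
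$$
The trace inequality gives $\sqrt\varepsilon\max(|a|_k,|c|_k)\lesssim\sqrt Q$. Young's inequality finishes the proof. ∎

**Lemma 3.** *Let $k\ge2$. Suppose that $v=0$ on the wall and that $\varepsilon\|v\|_{k,2}$ is sufficiently small on $[0,t]$. If $(\varepsilon\nu D+\gamma)w=f$, then*
$$\|w(t)\|_k\lesssim\|w(0)\|_k+\sup_{[0,t]}\|f\|_k .$$

*Proof.* By (3.4), $\|\operatorname{div}v\|_{L^\infty}\lesssim\|v\|_{k,2}$. Lemma 1(c) and an integration by parts therefore give $|\langle v\cdot\nabla w,w\rangle_k|\lesssim\|v\|_{k,2}\|w\|_k^2$. Pairing the equation with $w$, we obtain
$$\varepsilon\nu\frac d{dt}\|w\|_k^2+\gamma\|w\|_k^2\le C\|f\|_k^2 .$$
Hence $\|w(t)\|_k^2\le\|w(0)\|_k^2+C\gamma^{-1}\sup_{[0,t]}\|f\|_k^2$. ∎

## 4. The uniform estimates

Let $X(t)=\|U(t)\|_*$. We work on an initial time interval on which $X\le\delta$, where $\delta\le1$ is a small constant independent of $\varepsilon$. Set
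$$R=\|U\|_m+X^2\lesssim X.$$

By Lemma 1(b) and power series, $\|\Phi(U)-\Phi(0)\|_*\lesssim X$ for each coefficient $\Phi$ in Section 2. For the same reason $\|r\|_*$, $\|\rho-1\|_*$ and $\|p-1\|_*$ are comparable when one of them is small. In particular $X(0)^2\lesssim\sigma$. By (3.4),
$$|U|+|\partial_tU|+|\partial_xU|\lesssim X.\tag{4.1}$$

### Step 1. The viscous terms

By Lemma 1(a), the last four rows of (2.1) read
$$\varepsilon Lu=\partial_yG+F,\qquad G=(-b_1,\gamma r,-v_1,0),\qquad\|F\|_{m-1}\lesssim R.\tag{4.2}$$
Pair this with $\partial_x^2u$. Since $\partial_xu$ satisfies (1.2), inequalities (3.3) and (3.2) give
$$
c_0\varepsilon\|\nabla\partial_xu\|_{m-1}^2\le-\langle\partial_y\partial_xG,\partial_xu\rangle_{m-1}+\langle F,\partial_x^2u\rangle_{m-1}\lesssim R\,\|\nabla\partial_xu\|_{m-1}.
$$
There is no boundary term, because in each component either $G$ or $u$ vanishes on the wall.

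The coefficient of $\partial_y^2$ in $L$ is $\operatorname{diag}(\mu,\nu,\kappa,\kappa)$, so (4.2) now bounds $\varepsilon\partial_y^2u$ as well. Thus
$$\varepsilon\|\nabla\partial_xu\|_{m-1}\lesssim R,\qquad\varepsilon\|\nabla^2u\|_{m-1}\lesssim X .\tag{4.3}$$
In particular $\varepsilon\|v\|_{m-1,2}\lesssim X\le\delta$, so Lemma 3 applies for $2\le k\le m-1$.

### Step 2. First normal derivatives

Lemma 1(a), (2.4) and (4.3) give
$$\|\partial_y(v_2,b_2)\|_{m-1}+\|(g_1,g_2,g_3)\|_{m-1}\lesssim R .$$
Indeed, the linear terms involve only $\partial_tU$, $\partial_xU$ and $\varepsilon\nabla\partial_xu$. Every other term is a first derivative of $U$ times a factor that is $O(X)$ in $\|\cdot\|_{m-1,1}$. In the last term of $g_3$, that factor is $\varepsilon\partial_yv$.

Apply Lemma 2 to (2.5)–(2.6) with $(a,c)=\partial_y(v_1,b_1)$. Here $c=0$ on the wall. Apply Lemma 3 to (2.7). Together they give $X(t)\lesssim X(0)+\sup_{[0,t]}R$. For small $\delta$ the term $X^2$ in $R$ is absorbed, so
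$$\sup_{[0,t]}X\lesssim X(0)+\sup_{[0,t]}\|U\|_m .\tag{4.4}$$

### Step 3. Second normal derivatives

By definition, $\|(\partial_tU,\partial_xU)\|_{m-2,1}\lesssim X$. Use (2.4), with Lemma 1(c) for the term $v_2\partial_yr$. This gives $\|(v_2,b_2)\|_{m-2,2}\lesssim X+X\|v_2\|_{m-2,2}$, and hence
$$\|(v_2,b_2)\|_{m-2,2}\lesssim X.\tag{4.5}$$
Both $v_2$ and $b_2$ vanish on the wall. Lemma 1(b), (c) and (4.3) therefore give
$$\|(DU,\ b_2\partial_yU,\ \partial_yv_2,\ \varepsilon\nabla\partial_xu)\|_{m-2,1}\lesssim X,\tag{4.6}$$
and so $\|(g_1,g_2)\|_{m-2,1}\lesssim X$.

Differentiate (2.5)–(2.6) in $y$ and apply Lemma 2 again, now with $(a,c)=\partial_y^2(v_1,b_1)$ and $k=m-2$. On the wall, (2.5) says $\varepsilon\mu a=g_1$, so $|a|_{m-2}\lesssim X/\varepsilon$. We obtain $\|(a,c)\|_{m-2}\lesssim X/\sqrt\varepsilon$. With (4.5) and $\|\nabla\partial_xu\|_{m-2}\lesssim X$, this yields
$$\sqrt\varepsilon\,\|\nabla^2u\|_{m-2}\lesssim X.\tag{4.7}$$

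Put $K=\varepsilon|\nabla^2u|$. Then (2.3), (4.1), (4.7) and (3.4) give
$$|\partial_yU|\lesssim1+K,\qquad\|K\|+\|K\|_{L^\infty_xL^2_y}\lesssim\sqrt\varepsilon .\tag{4.8}$$
This replaces a Lipschitz bound. By (3.4) it implies, for any $w$,
$$\big\||w|\,|\partial_yU|\big\|\lesssim\|w\|+\sqrt\varepsilon\,\|\partial_yw\|.\tag{4.9}$$

### Step 4. The energy estimate and proof of (i)

For $|\alpha|\le m$, the function $W=Z^\alpha U$ satisfies
$$
\sum_jA_j\partial_jW=\varepsilon\begin{pmatrix}0\\Z^\alpha Lu\end{pmatrix}+A_2[\partial_y,Z^\alpha]U-\sum_j\sum_{0\ne\beta\le\alpha}\binom\alpha\beta (Z^\beta\tilde A_j)\,Z^{\alpha-\beta}\partial_jU,
$$
where $\tilde A_j=A_j(U)-A_j(0)$. The following terms on the right are $O(X)$ in $L^2$:

* the commutator term, by (3.1);
* the terms with $|\beta|\le m-1$, by (3.5) with $k=m-1$;
* the terms with $|\beta|=m$ and $j=0,1$, by (4.1).

Apart from the viscous term, only $(Z^\alpha\tilde A_2)\partial_yU$ with $|\alpha|=m$ remains. Its first component is $Z^\alpha v_2\,\partial_yr$. The first diagonal entry of the matrix $M$ in (2.2) is
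$$\partial_t(\gamma p)+\operatorname{div}(\gamma pv)=\gamma(1-\gamma)p\operatorname{div}v,$$
which is bounded by (4.1), (4.5) and (3.4). So every uncontrolled factor $\partial_yU$ comes with a factor $Z^\alpha u$:
$$
|S(Z^\alpha\tilde A_2)\partial_yU\cdot W|+|MW\cdot W|\lesssim|W|^2+\big(|W|+|Z^\alpha\tilde A_2|\big)\,|Z^\alpha u|\,|\partial_yU| .
$$
By (4.9), the integral of the right side is $\lesssim X^2+X\sqrt\varepsilon\,\|\nabla u\|_m$.

Let $E=\sum_{|\alpha|\le m}\int SA_0Z^\alpha U\cdot Z^\alpha U$, which is comparable to $\|U\|_m^2$. Integrate (2.2) over $\Omega$ and sum over $\alpha$. The wall flux vanishes because $Z^\alpha v=0$ there. Using (3.3) and Young's inequality, we get
$$E'+c_0\varepsilon\|\nabla u\|_m^2\lesssim X^2 .$$
Together with (4.4) and Gronwall's lemma, this gives
$$\sup_{[0,t]}X^2+\varepsilon\int_0^t\|\nabla u\|_m^2\le C_1e^{C_1t}\sigma .\tag{4.10}$$

Choose $\sigma_0$ so small that $X(0)<\delta$ and $C_1e^{C_1T}\sigma_0<\delta^2$. Since $X$ is continuous, it never reaches $\delta$ on $[0,T']$. Now (4.10), (4.3), (4.5) and (4.7) prove (i). ∎

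### Step 5. Proof of (ii)

Let $Y=X+\sqrt\varepsilon\,\|\partial_y^2r\|_{m-2}$. By (4.7), $\sqrt\varepsilon\,\|\nabla U\|_{m-2,1}\lesssim Y$. Differentiating (2.7) gives
$$(\varepsilon\nu D+\gamma)\,\partial_y^2r=\partial_yg_3-\varepsilon\nu\,\partial_yv\cdot\nabla\partial_yr=:g_4 .$$
The first and fourth terms of $g_3$ are covered by (4.6). The others are products of $\nabla U$ with $p-1$, $b_1$ or $\varepsilon\partial_yv$, and these three factors are $O(X)$ in $\|\cdot\|_{m-2,1}$. So Lemma 1(a), (b) give $\sqrt\varepsilon\,\|g_4\|_{m-2}\lesssim X+XY$.

Apply Lemma 3 with $k=m-2$ and absorb $XY\le\delta Y$. We obtain
$$\sup_{[0,t]}Y\lesssim Y(0)+\sup_{[0,t]}X.$$
Finally $\partial_yp=\gamma p\,\partial_yr$, so $\|\partial_yp\|_{m-2,1}$ and $\|\partial_yr\|_{m-2,1}$ are comparable by Lemma 1(b). This proves (ii). ∎

## 5. The inviscid limit: proof of (iii)

**A Cauchy estimate.** Let $U$ and $U'$ be the solutions with parameters $\varepsilon\ge\varepsilon'$, and let $W=U-U'$. Then
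$$\sum_jA_j(U)\partial_jW=\begin{pmatrix}0\\ \varepsilon Lu-\varepsilon'Lu'\end{pmatrix}-\sum_j\big(A_j(U)-A_j(U')\big)\partial_jU'.$$
Both solutions satisfy (4.8) with $K=\varepsilon|\nabla^2u|+\varepsilon'|\nabla^2u'|$.

Fix $z_0\in\Omega$ and integrate (2.2) against the weight $\omega(z)=e^{-|z-z_0|}$. Since $|\nabla\omega|\le\omega\le1$ and $|W|\lesssim1$,
$$
\frac d{dt}\int\omega\,SA_0W\cdot W\lesssim\int\omega\big((1+K)|W|^2+K|W|\big)\lesssim\int\omega|W|^2+\|K\|^2 .\tag{5.1}
$$
Define $\ell$ by $\ell^4=\|W(0)\|_{L^\infty}^2+\varepsilon$, so that $\varepsilon\lesssim\ell\lesssim1$. Gronwall's lemma gives $\int\omega|W(t)|^2\lesssim\ell^4$ for $t\le T$.

By (4.1) and (4.8), the oscillation of $W(t)$ on the square $\Sigma=z_0+[0,\ell]^2$ is $\lesssim\ell+\sqrt{\varepsilon\ell}\lesssim\ell$. Therefore
$$|W(t,z_0)|\lesssim\ell+\ell^{-1}\|W(t)\|_{L^2(\Sigma)}\lesssim\ell\lesssim\|W(0)\|_{L^\infty}^{1/2}+\varepsilon^{1/4}.$$
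So $U^\varepsilon$ converges uniformly on $[0,T]\times\overline\Omega$ to some $U^0$. Letting $\varepsilon'\to0$ gives the stated rate.

**The limit solves the ideal system.** Uniform convergence preserves the initial value and the condition $v=0$ on the wall. By (i) and weak lower semicontinuity, $\|(\rho^0-1,u^0)\|_*^2\le C\sigma$ for almost every $t$. So the limit lies in $\Lambda^m(T)$.

Moreover $A_j(U^\varepsilon)\to A_j(U^0)$ uniformly, $\partial_jU^\varepsilon\rightharpoonup\partial_jU^0$ in $L^2$, and $\varepsilon Lu^\varepsilon\to0$ in $L^2$ by (4.7). Hence $U^0$ solves (2.1) with $\varepsilon=0$, and $\operatorname{div}b^0=0$. It is Lipschitz by (4.1) and (2.3).

**Uniqueness.** Take another ideal solution $(\rho',u')$ in $\Lambda^m(T)$ with the same initial value and wall condition. Since $m\ge4$, the function $(\rho'-1,u')$ and its first derivatives in $t$ and $x$ lie in $H^1_y(H^2_{t,x})\subset L^\infty$.

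Suppose the two solutions agree at time $t_0$. The bound on the time derivative keeps $|U'|$ small on $[t_0,t_0+\tau]\cap[0,T]$, with $\tau>0$ independent of $t_0$. On this interval $U'$ is Lipschitz by (2.3). So (5.1) holds for $W=U^0-U'$ with $K=0$, and $W=0$ there. Finitely many such intervals cover $[0,T]$. ∎

## Appendix. The initial term in (ii) cannot be dropped

This appendix is not used in the proof of the Theorem.

**Proposition.** *Fix $\varepsilon>0$ and $m\ge4$. There are initial data $U_d\in C_c^\infty(\Omega)$ with $\operatorname{div}b=0$ such that, as $d\to0$,*
$$\|U_d\|_*\to0\qquad\text{and}\qquad\|\partial_y^2p_d\|\to\infty.$$
*Here the time derivatives in $\|\cdot\|_*$ are computed from (2.1).*

These data vanish near the wall, so they satisfy the compatibility conditions of every order.

*Proof.* We build an approximate solution whose density is concentrated at $y\approx d$, where $0<d<\frac14$. Constants may now depend on $\varepsilon$.

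Let $\mathcal O_s$ be the set of families $w=w_d$ of smooth functions on $\{0\le t\le1,\ 0\le y\le1\}$ that vanish for $y\le d$ and for $|x|\ge1$, and satisfy
$$|\partial^\alpha w|\le C_\alpha\,d^{1/4}y^{s-\alpha_2}\quad\text{for all }\alpha .$$
Indices add under multiplication. The operator $\partial_y$ lowers the index by one, and $\int_0^y$ raises it by one when $s\ge0$. If $\Phi$ is smooth, $w,w'\in\mathcal O_0$ and $w-w'\in\mathcal O_s$, then $\Phi(w)-\Phi(w')\in\mathcal O_s$.

Choose $0\ne\chi\in C_c^\infty((-1,1)\times(1,2))$ and put $r_d=d^{5/4}\chi(x,y/d)$. Then $r_d\in\mathcal O_1$, and $\|\partial_y^2r_d\|$ is a positive multiple of $d^{-1/4}$.

*Construction.* Take $V=(r,v_1,v_2,b_1)$ as the unknown and set $b_2=-\int_0^y\partial_xb_1$. Write the first four equations of (2.1) as $PV=N(V)$, where
$$PV=\big(\partial_tr+\partial_yv_2,\ -\varepsilon\mu\partial_y^2v_1,\ \gamma\partial_yr-\varepsilon\nu\partial_y^2v_2,\ -\varepsilon\kappa\partial_y^2b_1\big).$$
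For $s\ge1$ let $\mathcal V_s=\mathcal O_s\times(\mathcal O_{s+1})^3$ and $\mathcal R_s=\mathcal O_s\times(\mathcal O_{s-1})^3$. We use two facts.

* Given $F\in\mathcal R_s$ and an initial value for $r$ in $\mathcal O_s$, the equation $PV=F$ has a unique solution in $\mathcal V_s$. To find it, integrate the last three equations from $y=0$. The first then becomes a linear ODE in $t$ for $r$.
* We have $N(0)=0$. If $V,V'\in\mathcal V_1$ and $V-V'\in\mathcal V_s$, then $N(V)-N(V')\in\mathcal R_{s+1}$. Indeed, the first component of $N$ is $-\partial_xv_1-v\cdot\nabla r$. The others are smooth functions of $U$, $\partial_xr$, $\partial_ju$, $\nabla\partial_xu$ and $(p-1)\partial_yr$.

Let $V^0=0$, and solve $PV^{n+1}=N(V^n)$ with initial value $r_d$ for $r$. By induction, $V^{n}-V^{n-1}\in\mathcal V_{n}$. So $V^n\in\mathcal V_1$ satisfies the four equations up to an error in $\mathcal O_n$. The error in the induction equation is divergence free, so the fifth equation also holds up to $\mathcal O_n$.

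Take $n=2m$. Multiply $r$, $v$ and the stream function $\int_0^yb_1$ by a cutoff in $y$ that equals $1$ for $y\le\frac12$ and $0$ for $y\ge\frac34$. All the classes $\mathcal O_s$ coincide on $y\ge\frac12$. So the result $\hat U$ has $\hat r\in\mathcal O_1$ and $\hat u\in\mathcal O_2$, and still solves (2.1) up to $\mathcal O_{2m}$. Let $U_d=\hat U|_{t=0}$.

*Verification.* Write (2.1) as $\partial_tU=\Phi(U,\nabla U,\nabla^2u)$. Let $U_{(k)}$ be the $k$-th time derivative at $t=0$ that this equation assigns to $U_d$. Each time derivative costs at most two $y$-derivatives. By induction,
$$U_{(k)}-\partial_t^k\hat U|_{t=0}\in\mathcal O_{2m+2-2k}\qquad(k\le m).$$
Thus $U_{(k)}\in\mathcal O_1$ for $k\le m$, which gives $\|U_d\|_*\lesssim d^{1/4}$. On the other hand,
$$\partial_y^2p_d=\gamma p_d\big(\partial_y^2r_d+\gamma(\partial_yr_d)^2\big)$$
has $L^2$ norm comparable to $d^{-1/4}$ for small $d$. ∎
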